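\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\title{The Kaplan--Meier estimator without square-integrable weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Kaplan--Meier estimator for fixed continuous lifetime and censoring laws, without assuming that the inverse censoring weights have finite variance. We determine every possible limit law of the estimator at the largest observation, with necessary and sufficient conditions for each. The limits are the totally skewed stable laws of index $\gamma\in[1,2]$ and a one-parameter family of random infinite products, which have all moments and are not infinitely divisible. Under regular variation we also find the limit law of the uniform error on the whole line, and that of Kaplan--Meier integrals beyond the range of the central limit theorem. This covers the mean lifetime, and the Kaplan--Meier tail index estimator when at most half of the extreme observations are uncensored. For the mean, one subsampling interval is valid in both the Gaussian and the non-Gaussian regime.
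\end{abstract}

\maketitle

\section{Introduction}

The estimator of Kaplan and Meier \cite{KM} is the standard tool for right-censored lifetimes. It is an inverse probability weighting (IPW) estimator: a death at time $t$ is weighted by the reciprocal of an estimate of $\bar G(t)$, the probability of remaining uncensored until $t$ \cite{SD}. Consistency holds up to the right endpoint $\tau$ of the observations \cite{SW}. The distribution theory on this range \cite{Gill,Ying} asks for more, namely that the lifetime law $F$ satisfy
\begin{equation}\label{e:gill}
\int_0^\tau \frac{dF}{\bar G}<\infty .
\end{equation}
This says that the weights have finite variance, and it fails in very ordinary models. It fails for uniform censoring on $[0,\tau]$ if the lifetime density is positive at $\tau$. It also fails for exponential lifetimes and censoring times as soon as half of the data are censored. Chen and Lo \cite{CL} characterized the polynomial rates of convergence in such cases. To our knowledge the limit laws have remained unknown.

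Our starting point is the idea with which Avella Medina, Davis and Samorodnitsky \cite{ADS} treat quantile treatment effects without strict overlap. They regard the inverse propensity scores as a heavy-tailed array, truncate them at the scale of their maximum, and obtain an infinitely divisible limit from the extreme weights. We let $\bar G$, evaluated at the lifetime, play the role of the propensity score. The new difficulty is that this score is estimated nonparametrically, and least accurately where the weights are largest. We obtain four results.

\begin{enumerate}[(i)]
\item \textbf{All limit laws at the largest observation:} the final value of the curve is the usual estimator of a cure fraction. We decide exactly when it has a limit law, and which one. There are two mechanisms. In the first the limit is stable. In the second, estimating the weights truncates them automatically and the limit is an infinite product. Regular variation is a conclusion here and not an assumption.
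\item \textbf{The whole curve:} we find the limit law of the uniform error under both mechanisms.
\item \textbf{Kaplan--Meier integrals:} we derive their limit when the variance in the central limit theorem is infinite, for fixed and for intermediate thresholds.
\item \textbf{Inference:} we give a confidence interval for the mean that does not require the user to know the regime.
\end{enumerate}

\subsection{Related literature}

Gaussian limits are due to Breslow and Crowley \cite{BC} away from $\tau$, to Gill \cite{Gill} and Ying \cite{Ying} on the whole line, and to Stute \cite{Stute} and Akritas \cite{Akr} for integrals. Cs\"org\H{o} \cite{Cs} avoids conditions like \eqref{e:gill} by stopping at an intermediate order statistic. Maller and Zhou \cite{MZ96} prove that the final value is asymptotically normal when the cure fraction is positive and \eqref{e:gill} holds. When there is no cure they rely on simulated tables. In \cite{MZ93} they study the probability that the largest observation is censored, which drives our necessity proof.

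The closest non-Gaussian result that we know is Wellner's \cite{Wel}. He lets the censoring law degenerate with $n$, so that only a bounded number of subjects remain at risk, and obtains a finite product over Poisson points. Here the laws are fixed, and the product is infinite and must be renormalized. Exact finite-sample moments under proportional hazards appear in \cite{CHL}.

The Kaplan--Meier tail index estimator of Worms and Worms \cite{WW} is asymptotically normal when the proportion $p$ of uncensored extremes exceeds $1/2$ \cite{BWW}. The recent paper \cite{NGM} records that its Gaussian theory is still confined to that range, and handles $p\le1/2$ by changing the estimator. We give the limit of the original estimator for $p\le 1/2$. Regularly varying propensity scores were used before \cite{ADS} by Ma and Wang \cite{MW} and by Heiler and Kazak \cite{HK}.

\section{Notation and background}\label{s:not}

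Let $T$ be a lifetime and $C$ a censoring time, both with values in $(0,\infty]$. We observe $n$ independent copies of $(Z,\delta)$, where $Z=\min(T,C)$ and $\delta=\one(T\le C)$. The following is assumed throughout.

\begin{assumption}[Random censoring]
The variables $T$ and $C$ are independent, their survival functions $S=1-F$ and $\bar G$ are continuous, $Z<\infty$ almost surely, and $\PP(\delta=1)>0$.
\end{assumption}

Put $\bar H=S\bar G$, $\tau=\sup\{t:\bar H(t)>0\}$ and $S(\tau)=\lim_{t\uparrow\tau}S(t)$. The variables $U_i=\bar H(Z_i)$ are uniform. Order them as $U_{(1)}<\dots<U_{(n)}$, and let $(Z_{(j)},\delta_{(j)})$ be the observation belonging to $U_{(j)}$. Thus $Z_{(1)}$ is the \emph{largest} observation. The Kaplan--Meier estimator is
\[
\hat S_n(t)=\hat s_n(\bar H(t)),\qquad \hat s_n(u)=\prod_{j:\,U_{(j)}\ge u}\Bigl(1-\frac{\delta_{(j)}}j\Bigr).
\]
Its final value and its uniform error are
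\[
V_n=\hat S_n(Z_{(1)}),\qquad D_n=\sup_{t<\tau}|\hat S_n(t)-S(t)|.
\]

On the uniform scale the model is described by $\pi(u)=\PP(\delta=1\mid U=u)$. Define
\[
\bar\pi(u)=\frac1u\int_0^u\pi(v)\,dv,\qquad \Lambda(u)=\int_u^1\frac{\pi(v)}v\,dv,\qquad s(u)=e^{-\Lambda(u)} .
\]
Then $\bar\pi(\bar H(t))=\PP(\delta=1\mid Z>t)$. Also $\Lambda(\bar H(t))$ is the cumulative hazard of $T$, so $S(t)=s(\bar H(t))$ for $t<\tau$. Every measurable $\pi$ with values in $[0,1]$ and positive integral occurs: give $T$ and $C$ the hazard rates $\pi(e^{-t})$ and $1-\pi(e^{-t})$.

The relevant inverse probability weight is $W=\delta/\bar H(Z)$. It satisfies
\begin{equation}\label{e:W}
\PP(W>x)=\bar\pi(1/x)/x\quad(x\ge1),\qquad \E W=-\log S(\tau).
\end{equation}
We write $\Sigma_n$ for the sum of a Poisson$(n)$ number of independent copies of $W$.

To describe the limits, fix $p\in(0,1)$. Let $\Gamma_1<\Gamma_2<\cdots$ be the points of a unit rate Poisson process on $(0,\infty)$, and put $\Gamma_0=0$. Independently, let $\beta_j$ be i.i.d.\ Bernoulli$(p)$. Set
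\begin{equation}\label{e:Y}
Y_m=\lim_{K\to\infty}K^p\prod_{j=m}^K\Bigl(1-\frac{\beta_j}j\Bigr),\qquad Y(x)=Y_m\ \text{ for }\Gamma_{m-1}<x\le\Gamma_m .
\end{equation}
The limits exist almost surely because $\sum_j(\beta_j-p)/j$ converges. We have $Y_m>0$ for $m\ge2$, and $\PP(Y_1=0)=p$.

Section \ref{s:curve} treats $V_n$ and $D_n$, Section \ref{s:int} treats integrals, and Section \ref{s:prac} treats confidence intervals. The proofs are in the appendices. The symbol $\Rightarrow$ denotes weak convergence. Standard facts on regular variation and domains of attraction can be found in \cite{BGT}.

\section{Limit laws for the survival curve}\label{s:curve}

Consider the following two mutually exclusive conditions.
\begin{enumerate}[(A)]
\item $\bar\pi(u)\to p\in(0,1)$ as $u\to0$.
\item $\bar\pi(u)\to0$ as $u\to 0$, and $W$ is in the domain of attraction of a stable law of index $\gamma$, where $\gamma=2$ is the normal law.
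\end{enumerate}
We will see that (A) holds if and only if $s$ is regularly varying at $0$ with index $p$. In (B), \eqref{e:W} forces $\gamma\ge1$. Our main result says that there is no third possibility.

\begin{theorem}\label{t:types}
There exist $a_n>0$ and $b_n$ such that $(V_n-b_n)/a_n$ has a nondegenerate limit law if and only if {\rm(A)} or {\rm(B)} holds.

\smallskip\noindent{\rm1.} Under {\rm(A)}, $V_n/s(1/n)\Rightarrow Y_1$.

\smallskip\noindent{\rm2.} Under {\rm(B)}, there are $h_n>0$ and $d_n$ with $(\Sigma_n-d_n)/h_n\Rightarrow\zeta$, where $\zeta$ is nondegenerate and $\gamma$-stable. For any such constants,
\[
(n/h_n)\bigl(e^{d_n/n}V_n-1\bigr)\Rightarrow-\zeta .
\]
If $\gamma>1$, one may take $d_n=n\E W$, and then $e^{-d_n/n}=S(\tau)>0$.
\end{theorem}

All of these limits occur. Take $\pi\equiv p$ for (A), $\pi(u)=u^{\gamma-1}$ for $1<\gamma\le2$, and $\pi(u)=1/\log(e/u)$ for $\gamma=1$.

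For the whole curve we need one more process. For $\gamma\in(1,2)$, let $\mathcal N$ be a Poisson random measure on $(0,\infty)$ with mean $\nu(dy)=\gamma y^{-\gamma-1}dy$, and put $J(x)=\int_{(0,x]}y\,(\mathcal N-\nu)(dy)$.

\begin{theorem}\label{t:sup}
{\rm1.} Under {\rm(A)} with $p<1/2$,
\[
D_n/s(1/n)\Rightarrow\sup_{x>0}|Y(x)-x^p|<\infty .
\]
{\rm2.} Under {\rm(B)} with $1<\gamma<2$, if $n\PP(W>h_n)\to1$, then
\[
(n/h_n)D_n\Rightarrow S(\tau)\sup_{x>0}|J(x)|<\infty .
\]
{\rm3.} Under {\rm(B)} with $\gamma=2$ and $\E W^2=\infty$, if $h_n\to\infty$ and $n\E[W^2\one(W\le h_n)]\sim h_n^2$, then
\[
(n/h_n)D_n\Rightarrow S(\tau)\sup_{0\le x\le1}|\mathbb B(x)|,
\]
where $\mathbb B$ is a standard Brownian motion.
\end{theorem}

Under (A) with $p>1/2$, and under (B) with $\E W^2<\infty$, condition \eqref{e:gill} holds and the limit of $D_n$ is classical. Unlike Theorem \ref{t:types}, Theorem \ref{t:sup} has no converse, and it leaves out the boundary values $p=1/2$ and $\gamma=1$.

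\begin{remark}\label{r:overlap}
The analogue of the assumption in \cite{ADS} is that
\[
\mathcal K(y)=\PP(\bar G(T)\le y,\ T<\tau)
\]
is regularly varying at $0$ with index $\gamma-1>0$. Karamata's theorem then gives
\[
\PP(\delta=1,\ \bar G(Z)\le y)=\int_{(0,y]}v\,\mathcal K(dv)\sim(1-1/\gamma)\,y\mathcal K(y).
\]
If $S(\tau)>0$, large values of $W$ are asymptotic to $\delta/(S(\tau)\bar G(Z))$, so (B) holds with index $\min(\gamma,2)$. If $S(\tau)=0$, then $\mathcal K(y-)\le S(t)\le\mathcal K(y)$ at $y=\bar G(t)$, so (A) holds with $p=1-1/\gamma$. For $\gamma<2$ both cases have the rate $n^{1-1/\gamma}$ of \cite{ADS}, up to a slowly varying factor, but their limits are of different kinds.
\end{remark}

\begin{remark}
Let $z_1,\dots,z_m$ be the roots of $(1-p)z^m+p(z-1)^m$. They sum to $mp$, and $\E(1-\beta_j/j)^m=\prod_l(1-z_l/j)$. By Gauss's product for the gamma function, all moments of the partial products in \eqref{e:Y} converge, and hence
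\[
\E Y_1^m=\prod_{l=1}^m\frac1{\Gamma(1-z_l)},\qquad\text{in particular}\quad \E Y_1=\frac1{\Gamma(1-p)} .
\]
Moreover $Y_1\le\exp\{\sum_j(p-\beta_j)/j\}$. Bounding the first $m$ terms by $p/j$ and applying Hoeffding's lemma to the others gives $\E Y_1^m\le(em)^{mp}e^{m/8}$. So $\E\exp(cY_1^{1/p})<\infty$ for some $c>0$. An infinitely divisible law with such tails has zero L\'evy measure \cite[Theorem 26.1]{Sato}, so $Y_1$ is not infinitely divisible.

In the setting of Remark \ref{r:overlap} with $S(\tau)=0$ and $\gamma<2$, the estimator $1-n^{-1}\sum_i\delta_i/\bar G(Z_i)$, which uses the true weights, has a stable limit with infinite variance. Estimating the weights turns this into a limit with all moments.
\end{remark}

\begin{example}
Let $\bar G(t)=(1-t/\tau)^c$ on $[0,\tau]$, as in a trial with staggered entry. Suppose that $S(\tau)>0$ and that $F$ has a continuous density $f$ with $f(\tau)>0$. For uniform entry, $c=1$, we have $\E[W^2\one(W\le x)]\sim\tau f(\tau)S(\tau)^{-2}\log x$. Therefore
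\[
\sqrt{n/\log n}\,\bigl(V_n-S(\tau)\bigr)\Rightarrow N\bigl(0,\tau f(\tau)/2\bigr).
\]
For $c>1$ the rate is $n^{1/(c+1)}$ and the limit is stable with index $1+1/c$.
\end{example}

\begin{remark}
The proof of Theorem \ref{t:types} is organized as follows. Along subsequences, $V_n/s(1/n)$ converges to a product over marked Poisson points. The atom of this limit at zero is a Laplace transform of the probability of a mark. Convergence of types and uniqueness of Laplace transforms then force $\bar\pi$ to converge. If its limit is zero the product is trivial, and we look at a finer scale. There we couple $-\log V_n$ with $\Sigma_n/n$, splitting the weights at the level $h_n$, as in the truncation analysis of \cite{ADS}. The coupling must work without regular variation, because it is also used to prove necessity.
\end{remark}

\section{Integrals over fixed and intermediate thresholds}\label{s:int}

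In this section and the next we assume (A), so that $S(\tau)=0$. Let $\varphi$ be continuous and nondecreasing on $[0,\tau)$, with $\varphi(0)=0$ and $\E\varphi(T)<\infty$. Put
\[
\mu(t)=\frac1{S(t)}\int_t^\tau S\,d\varphi,\qquad \hat\mu_n(t)=\frac1{\hat S_n(t)}\int_t^{Z_{(1)}}\hat S_n\,d\varphi .
\]
Thus $\mu(t)=\E[\varphi(T)-\varphi(t)\mid T>t]$. The statistic $\hat\mu_n(0)$ is the Kaplan--Meier estimator of $\E\varphi(T)$, with the leftover mass placed at the largest observation. We consider two kinds of threshold:
\begin{itemize}
\item fixed: $t_n=0$ and $k_n=n$;
\item intermediate: $t_n=Z_{(k_n+1)}$, where $k_n\to\infty$ and $k_n/n\to0$.
\end{itemize}

\begin{assumption}[Regular variation]\label{a:rv}
The function
\[
A(u)=\int_0^\tau\one(\bar H(t)\le u)\,S(t)\,d\varphi(t)
\]
is regularly varying at $0$ with index $\alpha>0$.
\end{assumption}

\begin{theorem}\label{t:int}
Suppose that {\rm(A)} and Assumption \ref{a:rv} hold, and let $t_n$ be a threshold of either kind.

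\smallskip\noindent{\rm1.} If $\alpha<1/2$, then
\[
\frac{s(k_n/n)}{A(1/n)}\bigl(\hat\mu_n(t_n)-\mu(t_n)\bigr)\Rightarrow I_{p,\alpha}:=\int_0^\infty\Bigl(\frac{Y(x)}{x^p}\one(x>\Gamma_1)-1\Bigr)\,d(x^\alpha).
\]
The integral converges absolutely almost surely, and its law is continuous.

\smallskip\noindent{\rm2.} If $\alpha\ge1/2$, then
\[
\frac{s(k_n/n)}{r_n}\bigl(\hat\mu_n(t_n)-\mu(t_n)\bigr)\Rightarrow N(0,1),\qquad r_n^2=\frac1n\int_{1/n}^{k_n/n}\frac{A(u)^2}{u^2}\,\pi(u)\,du .
\]
\end{theorem}

The range $\alpha>1/2$ is the classical one. We include it because Section \ref{s:prac} needs it.

\begin{example}[The mean]
Let $T$ and $C$ be exponential with rates $1$ and $c$, and let $\varphi(t)=t$. Then $\pi\equiv p=1/(1+c)$ and $s(u)=A(u)=u^p$. For every $c>0$ we have $n^pV_n\Rightarrow Y_1$. For $c>1$ we have $n^p(\hat\mu_n(0)-1)\Rightarrow I_{p,p}$, and for $c=1$ we have $\sqrt{2n/\log n}\,(\hat\mu_n(0)-1)\Rightarrow N(0,1)$.
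\end{example}

\begin{example}[The tail index]
Let $S(t)\sim c_1t^{-1/\xi}$ and $\bar G(t)\sim c_2t^{-1/\xi'}$ as $t\to\infty$, and let $\varphi=\log^+$. For an intermediate threshold, $\hat\mu_n(t_n)$ is the estimator of $\xi$ proposed in \cite{WW}. Here $s(u)\sim c_3u^p$ with $p=\xi'/(\xi+\xi')$. Karamata's theorem gives $A(u)\sim\xi s(u)$ and $\mu(t)\to\xi$. Hence
\begin{align*}
k_n^{\,p}\bigl(\hat\mu_n(t_n)-\mu(t_n)\bigr)&\Rightarrow\xi I_{p,p}&&\text{if }p<1/2,\\
\sqrt{k_n/\log k_n}\,\bigl(\hat\mu_n(t_n)-\mu(t_n)\bigr)&\Rightarrow N(0,\xi^2/2)&&\text{if }p=1/2 .
\end{align*}
One may replace $\mu(t_n)$ by $\xi$ when their difference is negligible at these rates. For Pareto lifetimes it is zero.
\end{example}

\section{Practical considerations}\label{s:prac}

The normalization in Theorem \ref{t:int} is unknown in practice. Studentization removes it, and subsampling \cite{PR,RW} estimates the remaining law. Write $\mu=\mu(0)$ and $\hat\mu_n=\hat\mu_n(0)$. The usual variance estimator is
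\[
\hat\sigma_n^2=\sum_{j=2}^n\frac{\delta_{(j)}\hat A_j^2}{j(j-1)},\qquad \hat A_j=\int_{Z_{(j)}}^{Z_{(1)}}\hat S_n\,d\varphi .
\]
For each subsample $\mathcal I$ of size $m$, drawn without replacement, compute $(\hat\mu_{\mathcal I}-\hat\mu_n)/\hat\sigma_{\mathcal I}$, read as $0$ if $\hat\sigma_{\mathcal I}=0$. Let $\hat c(q)$ be the $q$-quantile of these $\binom nm$ numbers.

\begin{corollary}\label{c:sub}
Suppose that {\rm(A)} and Assumption \ref{a:rv} hold, with any $p\in(0,1)$ and $\alpha>0$. Then $(\hat\mu_n-\mu)/\hat\sigma_n$ converges to a continuous law. If $m\to\infty$ and $m/n\to0$, then for $0<q<1/2$,
\[
\PP\bigl(\hat\mu_n-\hat\sigma_n\hat c(1-q)\le\mu\le\hat\mu_n-\hat\sigma_n\hat c(q)\bigr)\to1-2q .
\]
\end{corollary}

\appendix
\section{Proof of main results}

We state three propositions, which are proved in Appendix \ref{s:aux}, and deduce the theorems from them. From now on $C$ denotes a constant that may change from line to line. Put
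\[
R(u)=\#\{i:U_i\le u\},\qquad Q(u)=\hat s_n(u)/s(u).
\]

Time runs from $u=1$ down to $u=0$. In this direction $R$ is the predictable number at risk, and the process counting uncensored observations has intensity $R(u)\pi(u)/u$. Let $M$ be its compensated version. The Duhamel identity \cite{Gill,ABGK} states that
\begin{equation}\label{e:duh}
Q(u\vee U_{(1)})=1-\int_{[u,1]}Q(v+)\frac{\one(R(v)>0)}{R(v)}\,dM(v).
\end{equation}

The first proposition controls the curve away from the last few observations.

\begin{proposition}\label{p:bulk}
For $u\in(0,1]$, $x>0$, $K\ge1$ and $\kappa\in(0,1/2)$:
\begin{enumerate}[\rm(a)]
\item $\PP\bigl(\sup_{u\le v\le1}|R(v)/(nv)-1|>x\bigr)\le1/(x^2nu)$;
\item $\PP\bigl(\sup_{v\ge U_{(1)}}Q(v)>x\bigr)\le1/x$;
\item $\PP\bigl(|Q(v)-1|>(nv)^{-\kappa}\text{ for some }v\in[K/n,1]\bigr)\le C_\kappa K^{2\kappa-1}$.
\end{enumerate}
\end{proposition}

The second describes those last observations. Extend $\pi$ by zero to $(1,\infty)$. Every subsequence has a further subsequence along which $\pi(\cdot/n)$ converges weak$^*$ in $L^\infty(0,\infty)$ to some $\rho$ with values in $[0,1]$. We call such a $\rho$ a \emph{profile}.

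\begin{proposition}\label{p:edge}
Let $\rho$ be a profile and put $\sigma(x)=\exp\int_1^x\rho(y)\,dy/y$. Given $(\Gamma_j)$, let the $\beta_j$ be independent Bernoulli$(\rho(\Gamma_j))$. Along the corresponding subsequence:
\begin{enumerate}[\rm(a)]
\item For $x,c>0$, we have $s(x/n)/s(1/n)\to\sigma(x)$ and
\[
\PP(V_{\lfloor cn\rfloor}=0)\to\int_0^\infty ce^{-cy}\rho(y)\,dy .
\]
\item The limits $Y_m^\rho=\lim_{K\to\infty}\sigma(K)\prod_{j\ge m,\,\Gamma_j<K}(1-\beta_j/j)$ exist almost surely. They lie in $(0,\infty)$ for $m\ge2$, and $Y_1^\rho=(1-\beta_1)Y_2^\rho$.
\item In finite-dimensional distributions,
\[
\bigl(nU_{(j)},\ \delta_{(j)},\ \hat s_n(U_{(j)})/s(1/n)\bigr)_{j\ge1}\Rightarrow(\Gamma_j,\beta_j,Y_j^\rho)_{j\ge1}.
\]
\end{enumerate}
\end{proposition}

Since $\int_0^x\pi(y/n)\,dy=x\bar\pi(x/n)$, we have $\bar\pi\to p$ if and only if every profile equals $p$ almost everywhere. By (a) and the monotonicity of $s$, this holds if and only if $s$ is regularly varying with index $p$. For $\rho\equiv p\in(0,1)$ the $Y_m^\rho$ are the variables in \eqref{e:Y}. For $\rho\equiv0$ they equal $1$.

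The third proposition is the coupling. Put $L_n(u)=-\log\hat s_n(u)$. Let $L_n^\circ(u)$ be the sum of $n^{-1}W\one(U\ge u)$ over a sample of Poisson$(n)$ size. Then $L_n(0)=-\log V_n$, the variable $nL_n^\circ(0)$ has the law of $\Sigma_n$, and $\E L_n^\circ(u)=\Lambda(u)$.

\begin{proposition}\label{p:coup}
Suppose that $\bar\pi(u)\to0$. The two samples can be coupled so that the following holds. If $\eps_n\to0$ and, for some constants $c_n$, at least one of $L_n(0)-c_n$ and $L_n^\circ(0)-c_n$ is $O_P(\eps_n)$, then
\[
\sup_{0\le u\le1}|L_n(u)-L_n^\circ(u)|=o_P(\eps_n).
\]
\end{proposition}

\subsection{The final value}

\begin{proof}[Proof of Theorem \ref{t:types}]
We first check that $\Sigma_n$ has a nondegenerate limit after affine normalization if and only if $W$ lies in a stable domain of attraction, and that the index is then the same. If $\E W^2<\infty$, both statements hold with $\gamma=2$.

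Suppose $\E W^2=\infty$. Convergence of either $\Sigma_n$ or $\sum_{i\le n}W_i$ at scale $h_n$ implies $n\E\min(W^2/h_n^2,1)=O(1)$, and hence $h_n/\sqrt n\to\infty$. By Cauchy--Schwarz, for every $x$,
\[
\sqrt n\,\E\min(W/h_n,1)\le x\sqrt n/h_n+C\,\PP(W>x)^{1/2}.
\]
So the left side tends to zero. The two sums differ by $O_P(\sqrt n)$ terms, whose total is therefore $o_P(h_n)$. This proves the claim.

\emph{Sufficiency.} Part 1 is Proposition \ref{p:edge}(c) with $j=1$. Under (B), \eqref{e:W} gives $x\PP(W>x)\to0$, so Feller's weak law shows that $\eps_n=h_n/n\to0$. By Proposition \ref{p:coup}, $(L_n(0)-d_n/n)/\eps_n\Rightarrow\zeta$. Exponentiating gives part 2.

\emph{Necessity.} Suppose $(V_n-b_n)/a_n\Rightarrow X$, with $X$ nondegenerate. Put $\omega_n=\PP(V_n=0)=\PP(\delta_{(1)}=1)$, and let $\omega$ be a limit point of this sequence. Since $X$ is nondegenerate, $\omega\ne1$. Pass to a further subsequence with a profile $\rho$. By Proposition \ref{p:edge}, $V_n/s(1/n)\Rightarrow Y_1^\rho\ge0$ and
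\[
\PP(Y_1^\rho=0)=\int_0^\infty e^{-y}\rho(y)\,dy=\omega .
\]
If $\omega>0$, then $Y_1^\rho$ is nondegenerate. By convergence of types, $X$ has the law of an increasing affine function of $Y_1^\rho$. So $\omega$ is the mass that $X$ puts on the left endpoint of its support.

It follows that $(\omega_n)$ has at most two limit points. Adding one observation changes the largest one with probability $1/(n+1)$, so $|\omega_{n+1}-\omega_n|\le1/(n+1)$. The limit points therefore form an interval, and $\omega_n\to p$ for some $p\in[0,1)$. By Proposition \ref{p:edge}(a), every profile satisfies $\int_0^\infty ce^{-cy}\rho(y)\,dy=p$ for all $c>0$. Uniqueness of Laplace transforms gives $\rho\equiv p$. Hence $\bar\pi\to p$, which is (A) if $p>0$.

If $p=0$, then $V_n/s(1/n)\to1$ in probability. Since $X$ is nondegenerate, this forces $a_n=o(s(1/n))$ and $b_n\sim s(1/n)$. With $\eps_n=a_n/b_n\to0$ we get $(L_n(0)+\log b_n)/\eps_n\Rightarrow-X$. By Proposition \ref{p:coup} the same holds for $L_n^\circ(0)$. The claim at the start of the proof now gives (B).
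\end{proof}

\subsection{The whole curve}

Under (A), Skorokhod's theorem lets us assume that the convergence in Proposition \ref{p:edge}(c) is almost sure. Also $s(x/n)/s(1/n)\to x^p$ uniformly on bounded subsets of $[0,\infty)$. Therefore
\begin{equation}\label{e:cont}
Q(x_n/n)\to x^{-p}Y(x)\quad\text{whenever }x_n\to x\notin\{0,\Gamma_1,\Gamma_2,\dots\}.
\end{equation}
Proposition \ref{p:bulk}(c) passes to the limit and gives
\begin{equation}\label{e:Ytail}
\PP\bigl(|x^{-p}Y(x)-1|\le x^{-\kappa}\text{ for all }x>K\bigr)\ge1-C_\kappa K^{2\kappa-1}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:sup}]
\emph{Part 1.} The ratio $D_n/s(1/n)$ is the supremum over $0<x\le n$ of
\[
|\hat s_n(x/n)-s(x/n)|/s(1/n).
\]
On $(0,K]$ the function $\hat s_n(\cdot/n)/s(1/n)$ has finitely many steps, whose positions and heights converge. So the supremum over $(0,K]$ converges to $\sup_{x\le K}|Y(x)-x^p|$.

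Choose $p<p'<\kappa<1/2$. Potter's bound gives $s(x/n)\le Cx^{p'}s(1/n)$ for $1\le x\le n$. By Proposition \ref{p:bulk}(c), the supremum over $x>K$ is at most $CK^{p'-\kappa}$ outside an event of probability at most $C_\kappa K^{2\kappa-1}$. By \eqref{e:Ytail} the same is true of the limit. Let $K\to\infty$.

\emph{Parts 2 and 3.} The nonzero values of $W/h_n$ in the Poisson sample form a Poisson random measure $\mathcal N_n$ with atomless mean $\nu_n=n\PP(W/h_n\in\cdot)$. For $u=1/(h_nx)\le1$,
\[
\frac n{h_n}\bigl(L_n^\circ(u)-\Lambda(u)\bigr)=J_n(x):=\int_{(0,x]}y\,(\mathcal N_n-\nu_n)(dy).
\]
Doob's inequality and the triangle inequality give
\begin{equation}\label{e:J}
\E\sup_{x\le\eta}J_n(x)^2\le4\int_0^\eta y^2\,d\nu_n,\qquad
\E\sup_{x\ge K}|J_n(x)-J_n(K)|\le2\int_K^\infty y\,d\nu_n .
\end{equation}
Both bounds are $O(1)$ at $\eta=K=1$, so $\sup|J_n|=O_P(1)$. Apply Proposition \ref{p:coup} with $\eps_n=h_n/n$, and use $\hat s_n=s\,e^{-(L_n-\Lambda)}$. This gives
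\[
(n/h_n)D_n=\sup_{x\ge1/h_n}s\bigl(1/(h_nx)\bigr)|J_n(x)|+o_P(1).
\]

In part 2, Karamata's theorem shows that the bounds in \eqref{e:J} converge to $C\eta^{2-\gamma}$ and $CK^{1-\gamma}$. The same bounds hold for $J$. On $[\eta,K]$ the finite point process $\mathcal N_n$ converges in law to $\mathcal N$, the function $\int_\eta^xy\,d\nu_n$ converges uniformly, and $s(1/(h_nx))\to S(\tau)$ uniformly. Let $n\to\infty$, and then $\eta\to0$ and $K\to\infty$.

In part 3, the function $\ell(x)=\E[W^2\one(W\le x)]$ is slowly varying and unbounded, and $x\E[W\one(W>x)]=o(\ell(x))$. So there are $\eta_n\to0$ with
\[
\int_{\eta_n}^\infty y\,d\nu_n\to0,\qquad\int_0^{\eta_n}y^2\,d\nu_n\to1 .
\]
By \eqref{e:J}, $J_n$ varies by $o_P(1)$ after $\eta_n$. Before $\eta_n$ it is a martingale with jumps at most $\eta_n$ and with continuous deterministic predictable variation. With this variation as its clock, it converges to $\mathbb B$ on $[0,1]$, by the functional martingale central limit theorem. For fixed $u_0>0$, the stretch $x\le1/(h_nu_0)$ has variation $n\ell(1/u_0)/h_n^2\to0$. Hence the factor $s(1/(h_nx))$ may be replaced by $S(\tau)$.
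\end{proof}

\subsection{Integrals}

\begin{proof}[Proof of Theorem \ref{t:int}]
Let $u^*=\bar H(t_n)$. This is a stopping time, and $nu^*/k_n\to1$ in probability. By Proposition \ref{p:bulk}(c) and regular variation, $\hat S_n(t_n)/s(k_n/n)\to1$ in probability. So it suffices to study
\begin{align*}
\Delta_n&=\hat S_n(t_n)\bigl(\hat\mu_n(t_n)-\mu(t_n)\bigr)\\
&=\int_{(0,u^*]}\bigl(Q(u)\one(u>U_{(1)})-Q(u^*)\bigr)\,A(du).
\end{align*}

\emph{Part 1.} Put $A_n(x)=A(x/n)/A(1/n)$ and choose $\alpha<\alpha'<\kappa<1/2$. Then $A_n(x)\to x^\alpha$, and $A_n(x)\le Cx^{\alpha'}$ on $[1,n]$. We have
\[
\frac{\Delta_n}{A(1/n)}=\int_{(0,nu^*]}\bigl(Q(x/n)\one(x>nU_{(1)})-1\bigr)A_n(dx)-(Q(u^*)-1)A_n(nu^*).
\]
Suppose that $nu^*>K$ and that the event in Proposition \ref{p:bulk}(c) does not occur. Then the last term and the integral over $x>K$ are both at most $CK^{\alpha'-\kappa}$ in absolute value. By \eqref{e:Ytail}, the same bound applies to the tail of $I_{p,\alpha}$, which therefore converges absolutely.

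On $(0,K]$ the integrands are almost surely bounded, uniformly for large $n$. By \eqref{e:cont} they converge continuously outside a finite set. Since $A_n$ converges weakly to an atomless measure, the integrals over $(0,K]$ converge. Let $K\to\infty$.

For continuity, put $B_j=\int_{\Gamma_1}^{\Gamma_j}x^{-p}Y(x)\,d(x^\alpha)$. Condition on all the $\beta_j$ and on $\Gamma_2,\Gamma_3,\dots$. Then $\Gamma_1$ is uniform on $(0,\Gamma_2)$, and $B_2$ is a strictly monotone function of $\Gamma_1$ because $Y_2>0$. Moreover
\begin{equation}\label{e:cond}
I_{p,\alpha}=c+B_2,\qquad B_j=c_j+B_2\quad(j\ge2),
\end{equation}
where $c$ and $c_2<c_3<\cdots$ are fixed by the conditioning. So $I_{p,\alpha}$ has no atoms.

\emph{Part 2.} For each $K$ and large $n$,
\[
\frac{r_n^2}{A(1/n)^2}\ge\int_1^K\frac{A_n(x)^2}{x^2}\pi(x/n)\,dx\to p\int_1^Kx^{2\alpha-2}\,dx .
\]
Hence $A(1/n)=o(r_n)$. Choose $K_n\to\infty$ with $K_n=o(k_n)$ and $A(K_n/n)=o(r_n)$. We also have
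\begin{equation}\label{e:jump}
A(u)^2/(nu)\le Cr_n^2\qquad\text{for }4/n\le u\le\min(1,2k_n/n).
\end{equation}
For small $u$, this follows by restricting the integral defining $r_n^2$ to $[u/4,u/2]$. Values of $u$ bounded away from zero arise only when $k_n=n$, and then $nr_n^2$ is bounded below.

With probability tending to one, $U_{(1)}<K_n/n<u^*$. By \eqref{e:duh}, Fubini's theorem and Proposition \ref{p:bulk}(b),
\[
\Delta_n=-\mathcal M_n+O_P(A(K_n/n)),\qquad \mathcal M_n=\int_{[K_n/n,u^*)}\frac{A(v)Q(v+)}{R(v)}\,dM(v),
\]
where the integrand is read as zero if $R(v)=0$. Uniformly on this range, $Q(v)\to1$ and $R(v)/(nv)\to1$ in probability. So the predictable variation of $\mathcal M_n$ is
\[
\frac{1+o_P(1)}n\int_{K_n/n}^{u^*}\frac{A(v)^2}{v^2}\pi(v)\,dv=(1+o_P(1))\,r_n^2 .
\]
Here moving the lower limit to $1/n$ costs at most $A(K_n/n)^2$. Moving the upper limit to $k_n/n$ costs $o_P(r_n^2)$, by \eqref{e:jump}. Again by \eqref{e:jump}, the integrand of $\mathcal M_n$ is uniformly $O_P(r_nK_n^{-1/2})$.

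We now use Rebolledo's theorem \cite[Theorem II.5.1]{ABGK}. If the predictable variation of such an integral tends to $1$ and its integrand tends uniformly to $0$, both in probability, then the integral converges to $N(0,1)$ and its sum of squared jumps tends to $1$ in probability. Apply this to $\mathcal M_n/r_n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:sub}]
Note that $\hat A_j=\int_{(U_{(1)},U_{(j)}]}Q\,dA$.

Suppose $\alpha<1/2$, and put $\varrho_n=A(1/n)$. As in the previous proof, $\hat A_j/\varrho_n\to B_j$ jointly with $(\hat\mu_n-\mu)/\varrho_n\to I_{p,\alpha}$. Proposition \ref{p:bulk}(a) gives $\max_jnU_{(j)}/j=O_P(1)$. With part (b), this gives $\max_j\hat A_j/(\varrho_nj^{\alpha'})=O_P(1)$. Since $\sum_j j^{2\alpha'-2}<\infty$,
\[
\Bigl(\frac{\hat\mu_n-\mu}{\varrho_n},\frac{\hat\sigma_n^2}{\varrho_n^2}\Bigr)\Rightarrow\Bigl(I_{p,\alpha},\sum_{j\ge2}w_jB_j^2\Bigr),\qquad w_j=\frac{\beta_j}{j(j-1)} .
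\]
The series is positive and finite. Under the conditioning in \eqref{e:cond}, the studentized limit equals $z$ only if
\[
(c+B_2)^2=z^2\sum_jw_j(c_j+B_2)^2 .
\]
Infinitely many $w_j$ are positive and the $c_j$ are distinct, so this is not a polynomial identity in $B_2$. It has at most two solutions, and the limit law is continuous.

Suppose $\alpha\ge1/2$, and put $\varrho_n=r_n$. The terms of $\hat\sigma_n^2$ with $U_{(j)}<K_n/n$ add up to $O_P(A(K_n/n)^2)=o_P(r_n^2)$. For the other terms, split the integral $\hat A_j$ at $\sqrt{K_n}/n$ and use $A(\sqrt{K_n}/n)=o(A(K_n/n))$. Proposition \ref{p:bulk} then shows that $\hat A_j/A(U_{(j)})\to1$ uniformly, in probability. So these terms add up to $1+o_P(1)$ times the sum of squared jumps of $\mathcal M_n$. Thus $\hat\sigma_n/r_n\to1$ in probability, and the studentized limit is $N(0,1)$.

In both cases $\varrho_n$ is regularly varying with negative index. In the second case this holds because $nr_n^2$ is nondecreasing and grows by at most $nA(1/n)^2=o(nr_n^2)$ between $n$ and $2n$. Hence $\varrho_n/\varrho_m\to0$.

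The empirical distribution functions of $(\hat\mu_{\mathcal I}-\mu)/\hat\sigma_{\mathcal I}$ and of $\hat\sigma_{\mathcal I}/\varrho_m$ are, at each point, $U$-statistics with variance at most $m/n$. So these empirical laws converge in probability to the limit laws found above. The second limit has no mass at zero, and $\hat\mu_n-\mu=o_P(\varrho_m)$. Replacing $\mu$ by $\hat\mu_n$ therefore does not change the first limit. That limit is continuous, so the convergence of distribution functions is uniform, and the coverage statement follows.
\end{proof}

\section{Auxiliary results}\label{s:aux}

\subsection{Proof of Proposition \ref{p:bulk}}

These are martingale bounds of the kind used by Gill \cite{Gill}. As $v$ decreases, $R(v)/(nv)$ is a martingale with mean $1$ and variance at most $1/(nv)$. Doob's inequality gives (a). By \eqref{e:duh}, $Q(v\vee U_{(1)})$ is a nonnegative local martingale that starts at $1$, which gives (b).

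For (c), insert the predictable factor $\one(R(v)\ge nv/2,\ Q(v+)\le2)$ in the integral in \eqref{e:duh}. The resulting martingale has second moment at most
\[
\int_u^1\frac{8}{nv^2}\,dv\le\frac8{nu}.
\]
Let $0<\eta<1$. Suppose that this martingale stays in $[-\eta,\eta]$ on $[u,1]$ and that $R(v)\ge nv/2$ there. Then $Q$ never reaches $2$, so the martingale equals $1-Q$ on $[u,1]$. By (a) and Doob's inequality,
\[
\PP\Bigl(\sup_{v\ge u}|Q(v)-1|>\eta\Bigr)\le\frac{12}{\eta^2nu}.
\]
Take $u=2^lK/n$ and $\eta=(2^{l+1}K)^{-\kappa}$, and sum over those $l\ge0$ for which $u\le1$. \qed

\subsection{Proof of Proposition \ref{p:edge}}

(a) We have $\log(s(x/n)/s(1/n))=\int_1^x\pi(y/n)\,dy/y$. For $m=\lfloor cn\rfloor$,
\[
\PP(V_m=0)=\int_0^n\frac mn\Bigl(1-\frac yn\Bigr)^{m-1}\pi(y/n)\,dy .
\]
The kernel converges to $ce^{-cy}$ in $L^1$. Both claims follow from weak$^*$ convergence.

(b) The points $\Gamma_j$ with $\beta_j=1$ form a Poisson process with intensity $\rho$. So
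\[
\sum_{1<\Gamma_j\le K}\frac{\beta_j}{\Gamma_j}-\log\sigma(K),\qquad K\ge1,
\]
is a martingale with variance at most $1$, and it converges almost surely. Put $g(j)=-\log(1-1/j)$. Since $\Gamma_j=j+O(j^{2/3})$ almost surely, $\sum_{j\ge2}|g(j)-1/\Gamma_j|<\infty$. Hence the logarithm of the expression defining $Y_m^\rho$ has a finite limit for $m\ge2$.

(c) The mean measure of the points $(nU_i,\delta_i)$ converges vaguely to that of $(\Gamma_j,\beta_j)$. The observations are i.i.d., so the point processes converge in law. On $\{nU_{(m)}<K\}$,
\[
\frac{\hat s_n(U_{(m)})}{s(1/n)}=Q(K/n)\cdot\frac{s(K/n)}{s(1/n)}\prod_{j\ge m,\ nU_{(j)}<K}\Bigl(1-\frac{\delta_{(j)}}j\Bigr).
\]
For fixed $K$, the factor that multiplies $Q(K/n)$ converges in law to the expression in (b), jointly over finitely many $m$ and with the points. As $K\to\infty$, that expression tends to $Y_m^\rho$. Also $Q(K/n)\to1$ in probability, uniformly in $n\ge K$, by Proposition \ref{p:bulk}(c). Let $n\to\infty$ and then $K\to\infty$. \qed

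\subsection{Proof of Proposition \ref{p:coup}}

We use the standard embedding of a counting process in a Poisson measure. Take Poisson points $(u,y)$ in $(0,1)\times(0,\infty)$ with intensity $u^{-1}du\,dy$. Mark each point independently, with $\delta=1$ with probability $\pi(u)$ and $\delta=0$ otherwise.

Start from $R(1)=n$ and let $u$ decrease. Whenever a point with $y\le R(u)$ is met, record $(u,\delta)$ and then lower $R$ by one. The recorded pairs have the law of the ordered sample of size $n$. The points with $y\le nu$ form a sample of Poisson$(n)$ size. With $g$ as above, and summing over the points $(v,y)$ that have mark $1$,
\[
L_n(u)=\sum_{v\ge u,\ y\le R(v)}g(R(v)),\qquad L_n^\circ(u)=\sum_{v\ge u,\ y\le nv}\frac1{nv}.
\]
Define
\[
q_n(\eps)=n\E\min\bigl(W^2/(n\eps)^2,1\bigr)=\int_0^n\pi(x/n)\min\bigl((\eps x)^{-2},1\bigr)\,dx .
\]

\smallskip\noindent\emph{Step 1: the conclusion holds if $q_n(\eps_n)\le\bar q<\infty$.}
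Since $W\ge1$ on $\{\delta=1\}$, the bound forces $n\eps_n\to\infty$. Put $u_n=1/(n\eps_n)$. Choose $K_n\to\infty$ with $K_n\le1/\eps_n$ and $K_n\bar\pi(K_n/n)\to0$. Put
\[
\eta_n=K_n^{-1/4},\qquad \chi(v)=\one\bigl(|R(v)-nv|\le\eta_nnv\bigr).
\]
The process $\chi$ is predictable. With probability tending to one, neither sample has an uncensored point below $K_n/n$. Also with probability tending to one, $\chi=1$ on $[K_n/n,1]$, by Proposition \ref{p:bulk}(a).

Consider first the small weights, $v\ge u_n$. When $\chi(v)=1$ and $n$ is large, the function
\[
\psi(v,y)=g(R(v))\one(y\le R(v))-\frac{\one(y\le nv)}{nv}
\]
satisfies
\[
\Bigl|\int\psi\,dy\Bigr|=|R(v)g(R(v))-1|\le\frac C{nv},\qquad\int\psi^2\,dy\le\frac{C\eta_n}{nv}.
\]
Moreover
\begin{equation}\label{e:small}
\int_{u_n}^1\frac{\pi(v)}{nv^2}\,dv=\frac1n\E[W^2\one(W\le n\eps_n)]\le\bar q\,\eps_n^2 .
\end{equation}
Split the sum of $\chi\psi$ over the points with mark $1$ into its compensator and a martingale. The compensator is at most $C\bar q\eps_n^2$ in absolute value. The martingale has variance at most $C\bar q\eta_n\eps_n^2$. By Doob's inequality,
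\[
\sup_{u\ge u_n}|L_n(u)-L_n^\circ(u)|=o_P(\eps_n).
\]

Consider next the large weights, $K_n/n\le v<u_n$. The expected number of points with mark $1$, with $\chi(v)=1$, and with $y$ between $R(v)$ and $nv$, is at most
\[
\eta_n\,n\PP(W>n\eps_n)\le\eta_n\bar q\to0 .
\]
So, with probability tending to one, the two sums run over the same points in this range. At each of these points, $nv\,g(R(v))=1+O(\eta_n)$.

Put $X_n=(L_n^\circ(0)-L_n^\circ(u_n))/\eps_n\ge0$. We have shown that
\begin{equation}\label{e:rel}
\sup_u|L_n(u)-L_n^\circ(u)|=o_P(1)\,\eps_n(1+X_n).
\end{equation}
It remains to prove $X_n=O_P(1)$. By \eqref{e:small}, $L_n^\circ(u_n)-\Lambda(u_n)=O_P(\eps_n)$. Hence both $L_n(0)$ and $L_n^\circ(0)$ have the form
\[
\Lambda(u_n)+\eps_n\bigl(O_P(1)+(1+o_P(1))X_n\bigr).
\]
One of them is $c_n+O_P(\eps_n)$. Since
\[
\PP(X_n=0)=\exp\{-n\PP(W>n\eps_n)\}\ge e^{-\bar q},
\]
it follows that $c_n-\Lambda(u_n)=O(\eps_n)$, and then that $X_n=O_P(1)$. Now \eqref{e:rel} gives the conclusion.

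\smallskip\noindent\emph{Step 2: $q_n(\eps_n)$ is bounded.}
For $\theta_0>0$ there is $c_0>0$ such that $1-\sin(\theta_0x)/(\theta_0x)\ge c_0\min(x^2,1)$. The compound Poisson formula therefore gives
\begin{equation}\label{e:cf}
-\frac1{\theta_0}\int_0^{\theta_0}\log\bigl|\E e^{i\theta L_n^\circ(0)/\eps}\bigr|\,d\theta\ge c_0\,q_n(\eps).
\end{equation}
Let $L_n^*$ be whichever of $L_n(0)$ and $L_n^\circ(0)$ is $c_n+O_P(\eps_n)$. Redefine it as $0$ when it is infinite, an event whose probability tends to zero. By tightness we can choose $\theta_0$ so that $|\E e^{i\theta L_n^*/\eps}|\ge3/4$ for all $|\theta|\le\theta_0$, all $\eps\ge\eps_n$ and all large $n$. Fix $\bar q>(\log2)/c_0$.

Suppose that $q_n(\eps_n)>\bar q$ along a subsequence. The function $q_n$ is continuous and decreases to zero, so there are $\eps_n'>\eps_n$ with $q_n(\eps_n')=\bar q$. Every profile vanishes, so $q_n(\eps)\to0$ for each fixed $\eps$, and hence $\eps_n'\to0$. Step 1 applies at the scale $\eps_n'$ and gives $L_n^*-L_n^\circ(0)=o_P(\eps_n')$. Thus $|\E e^{i\theta L_n^\circ(0)/\eps_n'}|\ge1/2$ for $|\theta|\le\theta_0$ and large $n$ in the subsequence. By \eqref{e:cf}, $c_0\bar q\le\log2$, a contradiction. So $q_n(\eps_n)\le\bar q$ for large $n$, and Step 1 completes the proof. \qed

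\end{document}
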